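# Pure $E_0$-semigroups and the covariant split property

Claude

*Autonomous unpublished manuscript*

**Abstract.** The space translations of a quantum field theory act on the algebra of a wedge as a pure $E_0$-semigroup, and the vacuum is an absorbing state. That algebra is of type III. We show that in every two-dimensional theory with the split property for wedges there is a type I factor, arbitrarily close to the wedge, that is invariant under the whole semigroup. The restricted semigroup can be taken to be a cocycle perturbation of the CCR flow of any prescribed index. Moreover, the local observables of the theory are isomorphic to those of Fock white noise, by an isomorphism that commutes with all space translations and has arbitrarily small spread. These results follow from a characterization of the $E_0$-semigroups on arbitrary factors that can be interpolated by perturbations of CCR flows.

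## Introduction

An $E_0$-semigroup on a von Neumann algebra $M$ is a continuous semigroup $\alpha=\{\alpha_t:t\ge0\}$ of normal unital $*$-endomorphisms. It is *pure* if $\bigcap_t\alpha_t(M)=\mathbb C1$. A normal state $\omega$ is *absorbing* if
$$\lim_{t\to\infty}\|\rho\circ\alpha_t-\omega\|=0$$
for all normal states $\rho$. Arveson showed that an invariant normal state is absorbing exactly when $\alpha$ is pure [1, Proposition 1.9]. By dilating completely positive semigroups on matrix algebras, he then constructed cocycle perturbations of the CCR flows whose absorbing states have any given finite eigenvalue list.

Quantum field theory supplies pure semigroups with absorbing states directly: one translates a wedge into itself. But these semigroups act on factors of type III [8], where the theory of product systems of Hilbert spaces does not apply. This paper shows that, for massive theories in two dimensions, an arbitrarily small delay turns them into semigroups of the kind considered in [1].

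By a *vacuum theory* we mean a two-dimensional Borchers triple with unique vacuum. It consists of:

- a strongly continuous positive energy representation $U$ of the translations of two-dimensional Minkowski space, on a separable Hilbert space $H$ of dimension greater than one;
- a unit vector $\Omega$ spanning the $U$-invariant vectors;
- a von Neumann algebra $M$ for which $\Omega$ is cyclic and separating, such that $U(x)MU(x)^*\subseteq M$ for $x$ in the closed right wedge.

Write $\sigma_t$ for space translation by $t$, and $M_t=\sigma_t(M)$. The algebra of the double cone with base $(s,t)$ is $\mathcal A(s,t)=M_s\cap M_t'$. The theory has the *split property for wedges* if for every $t>0$ some type I factor lies between $M_t$ and $M$. This is the standard assumption for massive theories [13]. It has been proved for the free massive field [6] and for models with nontrivial scattering [12], [17].

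For an interval $I$, let $I^\varepsilon$ be its $\varepsilon$-neighborhood, and let $\mathcal C_n(I)$ be the algebra of all bounded operators on the symmetric Fock space over $L^2(I;\mathbb C^n)$.

**Theorem A.** *Consider a vacuum theory with the split property for wedges. Let $\varepsilon>0$ and $1\le n\le\infty$.*

*There is a type I factor $N$ such that*
$$M_\varepsilon\subseteq N\subseteq M,\qquad \sigma_t(N)\subseteq N\quad\text{for every }t\ge0 .$$
*The restriction of $\sigma$ to $N$ is a pure $E_0$-semigroup, it is conjugate to a cocycle perturbation of the CCR flow of index $n$, and the vacuum is a faithful absorbing state for it.*

*There is also a locally normal $*$-isomorphism $\Theta:\bigcup_I\mathcal C_n(I)\to\bigcup_I\mathcal A(I)$ that intertwines all space translations and satisfies, for every bounded interval $I$,*
$$\Theta(\mathcal C_n(I))\subseteq\mathcal A(I^\varepsilon),\qquad \Theta^{-1}(\mathcal A(I))\subseteq\mathcal C_n(I^\varepsilon).$$

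*Remarks.* The split property is clearly necessary for the first assertion. One cannot take $\varepsilon=0$, since $M$ is of type III. Nothing is assumed about particles, point fields or short-distance behavior.

The second assertion implies that all of these theories have the same kinematics, up to an arbitrarily small error in localization. Each is generated by a single translation covariant field obeying the canonical commutation relations (Corollary 5.9).

Theorem A rests on a result that makes no reference to physics. Consider an $E_0$-semigroup on a factor $M$ that is implemented by a one-parameter unitary group; by [4], this is no restriction when the predual is separable. Local algebras and the split property are defined as above. We say that the semigroup *has wave packets* if its local algebras contain isometries that imitate the creation of a particle at rest (Definition 1.6).

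**Theorem B.** *For such a semigroup and $1\le n\le\infty$, the following are equivalent.*

1. *It is split and has wave packets.*
2. *It is split, and for every $\varepsilon>0$ there is an isomorphism $\Theta$ as in Theorem A.*
3. *For every $\varepsilon>0$ there is an invariant type I factor $N$, with $M_\varepsilon\subseteq N\subseteq M$, on which the semigroup is conjugate to a cocycle perturbation of the CCR flow of index $n$.*

*The tensor product of any split semigroup with a CCR flow satisfies these conditions.*

*Remarks.* Every factor $N$ between $M_\varepsilon$ and $M$, including the canonical one of Doplicher and Longo [7], satisfies $\sigma_t(N)\subseteq N$ for $t\ge\varepsilon$. The difficulty is the range $0<t<\varepsilon$. Repeating one intermediate type I factor periodically gives a lattice tensor factorization, which is covariant only under a discrete group. Jones, Sopenko and Thorngren [10, Theorem 8.4] obtain a lattice factorization of this kind for diagonal rational conformal theories. Isomorphism theorems for algebras generated by increasing type I factors, without covariance, go back to Takesaki [16]. Müger [13] derived strong additivity and the absence of localized sectors from the split property for wedges. We know of no earlier general factorization theorem that keeps the continuous translation group.

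The absorbing states of [1] are essentially the continuous matrix product states later introduced by Verstraete and Cirac [19]. In that language, Theorem A represents the vacuum exactly, with infinite bond dimension, after a local change of variables.

Several of our devices are borrowed. Section 2 ends with an intertwining argument in the style of Elliott [9]. Section 3 codes between markers, as in Keane and Smorodinsky [11], and chooses the markers as sliding window minima, as in [15]. Section 5 uses Borchers' theorem [5] and the local preparation of states [20].

We do not know whether every proper split semigroup has wave packets. Our construction also gives no information about the eigenvalue list of the vacuum on $N$, except that it is infinite.

## 1. Local algebras and wave packets

All Hilbert spaces are separable. We write $\omega_\xi$ for the vector functional of $\xi$.

**Definition 1.1.** A *half-sided pair* consists of a factor $M\subseteq\mathcal B(H)$ and a strongly continuous unitary group $U_t$ such that $M_t=\sigma_t(M)\subseteq M$ for $t\ge0$, where $\sigma_t=\operatorname{Ad}U_t$. It is *proper* if $M_t\ne M$ for $t>0$. It is *split* if for every $t>0$ there is a type I factor between $M_t$ and $M$.

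As in [3], we put $\mathcal A(s,t)=M_s\cap M_t'$, and we let $\mathcal A$ be the union of these algebras. Algebras of disjoint intervals commute. A map on $\mathcal A$ is *locally normal* if it is normal on every $\mathcal A(I)$. The norm of a functional $\varphi$ on $\mathcal A(I)$ is written $\|\varphi\|_I$. The tensor product of two pairs has local algebras $\mathcal A(I)\mathbin{\bar\otimes}\tilde{\mathcal A}(I)$, and their union is written $\mathcal A\otimes\tilde{\mathcal A}$.

An *$\varepsilon$-isomorphism* is a $*$-isomorphism $\Theta:\mathcal A\to\tilde{\mathcal A}$ commuting with translations, such that $\Theta$ and $\Theta^{-1}$ are locally normal and map the algebra of $I$ into the algebra of $I^\varepsilon$. We write $\mathcal A\sim\tilde{\mathcal A}$ if one exists for every $\varepsilon>0$. This is an equivalence relation.

The CCR flow of index $n$ comes from the translations on the Fock space over $L^2(\mathbb R;\mathbb C^n)$, with $M$ the algebra of the positive half-line. This pair is proper and split, and its local algebras are the $\mathcal C_n(I)$. We write $\mathcal C=\mathcal C_\infty$ and denote Fock vacua by $\Omega_0$.

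The Wiener–Itô expansion identifies the Fock space over $L^2(X,\mu)$, for nonatomic $\mu$, with the $L^2$-space of the Poisson process of intensity $\mu$. It sends $\Omega_0$ to the constant function $1$, and it respects both factorizations over disjoint sets and translations.

Three elementary facts will be used repeatedly. First, for a decreasing family of von Neumann algebras $X_i$ and a normal functional $\rho$, weak$^*$ compactness gives
$$\|\rho|_{X_i}\|\downarrow\|\rho|_{\cap X_i}\| .\tag{1.2}$$
This is the principle behind [1, Proposition 1.1]. Second,
$$\bigcap_{r>0}\mathcal A(-r,r)=\mathbb C1.\tag{1.3}$$
Indeed, an element $a$ of the intersection has $\sigma_r(a)\in M$ and $\sigma_{-r}(a)\in M'$ for all $r>0$, so $a\in M\cap M'$.

Third, suppose the pair is split and $s<s'<t'<t$. Choose type I factors $M_{s'}\subseteq N_1\subseteq M_s$ and $M_t\subseteq N_2\subseteq M_{t'}$. The factors $N_1'$, $N_1\cap N_2'$, $N_2$ give a decomposition $H=H_L\otimes H_0\otimes H_R$ with
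$$\mathcal B(H_L)\subseteq M_{s'}',\qquad \mathcal A(s',t')\subseteq\mathcal B(H_0)\subseteq\mathcal A(s,t),\qquad\mathcal B(H_R)\subseteq M_{t'} .\tag{1.4}$$
If the pair is also proper, then $N_1\neq N_2$, so every local algebra contains a nontrivial type I factor. Every interval has infinitely many disjoint subintervals, so all local algebras are then infinite dimensional, and so is $H_0$.

**Lemma 1.5.** *Let $D\subseteq\mathcal B(H)$ be a factor of type $\mathrm I_\infty$.*

(a) *If unit vectors $\xi,\zeta$ satisfy $\|(\omega_\xi-\omega_\zeta)|_{D'}\|<\delta$, there is a unitary $u\in D$ with $\|u\xi-\zeta\|^2<\delta$.*

(b) *If unitaries $u_j\in D$ tend weakly to $0$, then along a subsequence there are isometries $w_j\in D$ such that $w_j-u_j\to0$ and $w_j^*\to0$ strongly.*

*Proof.* Let $\rho,\rho'$ be the density operators of $\xi,\zeta$ on $D'$. By Uhlmann's theorem [18], $\sup_u\operatorname{Re}\langle u\xi,\zeta\rangle=\|\rho^{1/2}\rho'^{1/2}\|_1$. By the Powers–Størmer inequality [14], this is at least $1-\frac12\|\rho-\rho'\|_1$. That proves (a).

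For (b), write $D=\mathcal B(K)$ and choose finite rank projections $p_j\uparrow1$. Pass to a subsequence with $\|p_ju_jp_j\|\to0$. Let $w_j$ agree with $u_j$ on $p_jK$, and let it map $(1-p_j)K$ isometrically into $(p_jK+u_jp_jK)^\perp$. Then $\|p_jw_j\|\to0$, and both assertions follow. ∎

**Definition 1.6.** A half-sided pair *has wave packets* if there is a normal state $\omega$ of $\mathcal B(H)$ with the following property. For every $\ell>0$ there are isometries $w_j\in\mathcal A(0,\ell)$ such that $w_j^*\to0$ strongly and
$$\lim_{j\to\infty}\omega\big(w_j^*\sigma_t(w_j)\big)=1-|t|/\ell,\qquad|t|\le\ell .$$

The right side is $\langle\chi_t,\chi_0\rangle$, where $\chi_x=\ell^{-1/2}1_{(x,x+\ell)}$. A pair with wave packets is proper. Its tensor product with any other pair again has wave packets.

**Proposition 1.7.** *Every CCR flow has wave packets.*

*Proof.* Let $\zeta_j$ be the normalized indicator function of $\{(x,y)\in(0,\ell)^2:|x-y|<1/j\}$, regarded as a vector with two particles of the first species. Then $\zeta_j\to0$ weakly and $\langle U_t\zeta_j,\zeta_j\rangle\to1-|t|/\ell$.

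Fix an orthonormal basis $(e_i)$ of the Fock space of $(0,\ell)$. Let $w_j$ be an isometry of that space which sends $\Omega_0$ to $\zeta_j$ and maps $\Omega_0^\perp$ into $\{\zeta_j,e_1,\dots,e_j\}^\perp$. These isometries satisfy Definition 1.6 for the vacuum state. ∎

## 2. Removing a Fock factor

This section proves that a pair with wave packets is unchanged, up to $\sim$, by tensoring with a CCR flow.

**Theorem 2.1.** *If a half-sided pair has wave packets, then $\mathcal A\sim\mathcal A\otimes\mathcal C$.*

The idea is to exchange each Fock particle for a wave packet. The exchange is performed in a system of cells. A fixed system would break translation invariance, so we let an unused species of particles choose the cells at random. The result hardly depends on that choice, and therefore the auxiliary species returns almost to its vacuum.

Put $\mathcal D=\mathcal A\otimes\mathcal C$. Let $\mathcal E:\mathcal D\to\mathcal A\subseteq\mathcal D$ be the conditional expectation given by the Fock vacuum. Number the species of $\mathcal C$ by $k=1,2,\dots$. Once a bounded open interval $J$ is fixed, $q_k$ denotes the projection onto the vectors with no particle of species $k$ in $J$.

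**Lemma 2.2.** *Fix $J$, two species $k\ne m$, numbers $\eta,\varepsilon>0$, and a finite set $F$ of vectors. There are an $\eta$-automorphism $\beta=\beta^{-1}$ of $\mathcal D$ and a self-adjoint unitary $W\in\mathcal D(J)$, acting trivially on all species other than $k$ and $m$, such that $\beta(b)=WbW$ whenever $b\in\mathcal D(I)$ and $I^\eta\subseteq J$, and*
$$\|(1-q_kq_m)Wq_m\zeta\|<\varepsilon,\qquad\|(W-1)q_kq_m\zeta\|<\varepsilon,\qquad\zeta\in F .$$

*Proof.* The construction has three parameters $\lambda,\ell,j$, which will be chosen in that order. Let $w=w_j\in\mathcal A(0,\ell)$ be as in Definition 1.6. Let $|\Omega_0\rangle\langle\chi_0|$ act on the Fock space of species $k$ over $(0,\ell)$, and set
$$Y=w\otimes|\Omega_0\rangle\langle\chi_0|,\qquad S_x=\sigma_x(1-Y^*Y-YY^*+Y+Y^*).$$
Since $Y$ is a partial isometry with $Y^2=0$, each $S_x$ is a self-adjoint unitary in $\mathcal D(x,x+\ell)$.

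Realize species $m$ as a Poisson process $\gamma\subseteq\mathbb R$ of intensity $\lambda$. A *short gap* is an interval $(y,y')$ between consecutive points of $\gamma$ with $y'-y<\eta$. Its *cells* are the intervals $(y+i\ell,y+(i+1)\ell)$, $i=0,1,\dots$, that it contains. Let $W(\gamma)$ be the product of the commuting operators $S_x$ over all cells $(x,x+\ell)$ of all short gaps with both endpoints in $J$. This function of $\gamma\cap J$ defines a self-adjoint unitary $W=W_J\in\mathcal D(J)$.

If $I^\eta\subseteq J$, then $W_J=W_{I^\eta}Z$, where $Z$ involves only gaps whose closures miss $I$. Whether $(y,y')$ is a gap depends only on $\gamma\cap[y,y']$. Hence $Z$ commutes with $\mathcal D(I)$. It follows that $\beta(b)=W_{I^\eta}bW_{I^\eta}$, for $b\in\mathcal D(I)$, consistently defines an $\eta$-automorphism with $\beta^2=\mathrm{id}$.

The operators to be estimated have norm at most $2$, so we may take $F$ from a total set. Omitting the tensor factors on which $W$ acts trivially, it is enough to consider vectors
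$$\zeta=\xi\otimes a^*(f_1)\cdots a^*(f_p)\Omega_0,\qquad p\ge0,$$
regarded as constant functions of $\gamma$. Here $\xi\in H$ is a unit vector, $a^*$ creates particles of species $k$, and the $f_i$ are normalized indicator functions of disjoint compact subintervals of $J$. We take $\ell$ so small that the $\ell$-neighborhoods $J_i$ of these subintervals are disjoint and lie in $J$.

Below, $o(1)$ refers to $j\to\infty$ with the configurations fixed. If a fixed vector has no particle of species $k$ in the cell at $x$, then $S_x$ changes it by $o(1)$, because $w_j^*\to0$ strongly. By dominated convergence this settles the case $p=0$, and with it the second estimate.

For $p\ge1$, let $W_i(\gamma)$ be the product of the $S_x$ over the cells meeting the support of $f_i$. It is localized in $J_i$, and
$$W(\gamma)\zeta=W_1(\gamma)\cdots W_p(\gamma)\zeta+o(1).\tag{2.3}$$
Define, with sums over the cells of $\gamma$,
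$$f_i^\gamma=\sum_x\langle f_i,\chi_x\rangle\chi_x,\qquad\xi_i^\gamma=\sum_x\langle f_i,\chi_x\rangle\,\sigma_x(w)\xi,\qquad d_i(\gamma)=\|f_i-f_i^\gamma\| .$$
Since $S_x(\xi\otimes\chi_x)=\sigma_x(w)\xi\otimes\Omega_0$, we have
$$\|W_i(\gamma)(\xi\otimes f_i)-\xi_i^\gamma\otimes\Omega_0\|\le d_i(\gamma)+o(1).\tag{2.4}$$
The projection that detects a particle in $J_i$ commutes with $W_{i'}(\gamma)$ for $i'\neq i$. So (2.3) and (2.4) give
$$\|(1-q_k)W(\gamma)\zeta\|\le\sum_id_i(\gamma)+o(1).\tag{2.5}$$

Next we compare two configurations $\gamma,\gamma'$. Put
$$\kappa(\ell)=\sup_{x\in J}\|\omega_\xi\circ\sigma_x-\omega\|_{(-\ell,2\ell)} .$$
The states $\omega_\xi\circ\sigma_x$, $x\in J$, lie in a norm compact set. Hence $\kappa(\ell)\to0$ as $\ell\to0$, by (1.2) and (1.3).

If $|x-x'|<\ell$, then $\langle\sigma_x(w)\xi,\sigma_{x'}(w)\xi\rangle$ is within $\kappa(\ell)+o(1)$ of $\langle\chi_x,\chi_{x'}\rangle$. If $|x-x'|\ge\ell$, this inner product is $o(1)$, because $\sigma_{x'}(w)^*$ commutes with $\sigma_x(w)$. Each cell of one configuration meets at most two cells of the other. Therefore
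$$|\langle\xi_i^\gamma,\xi_i^{\gamma'}\rangle-\langle f_i^\gamma,f_i^{\gamma'}\rangle|\le2\kappa(\ell)+o(1),$$
and so $\|\xi_i^\gamma-\xi_i^{\gamma'}\|^2\le\|f_i^\gamma-f_i^{\gamma'}\|^2+8\kappa(\ell)+o(1)$. Now replace the factors in (2.3) one at a time, using the disjointness of the $J_i$. With (2.4) this gives
$$\|W(\gamma)\zeta-W(\gamma')\zeta\|\le\sum_i\Big(2d_i(\gamma)+2d_i(\gamma')+\sqrt{8\kappa(\ell)}\Big)+o(1).\tag{2.6}$$

The projection $q_m$ is expectation over $\gamma\cap J$. Thus, for independent $\gamma,\gamma'$,
$$\|(1-q_m)W\zeta\|^2=\tfrac12\,\mathbb E\|W(\gamma)\zeta-W(\gamma')\zeta\|^2 .$$
As $\ell\to0$, the quantity $d_i(\gamma)^2$ tends to the integral of $f_i^2$ over the part of $J$ not covered by our gaps. The expectation of that integral tends to $0$ as $\lambda\to\infty$. Choose $\lambda$ large, then $\ell$ small, then $j$ large. The first estimate now follows from (2.5), (2.6) and dominated convergence. ∎

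**Lemma 2.7.** *Given a bounded interval $I$, a number $\delta>0$, and finitely many locally normal states $\varphi$ of $\mathcal D$, there is a $\delta$-automorphism $\beta$ of $\mathcal D$ such that each of these states satisfies*
$$\|\varphi\beta-\varphi\beta\mathcal E\|_I<\delta,\qquad\|\varphi\mathcal E\beta^{\pm1}-\varphi\mathcal E\|_I<\delta .$$

*Proof.* Take $J=I^\delta$ and $Q=\prod_{k\ge1}q_k$. The projections $Q_m=\prod_{k\ge m}q_k$ increase to $1$. Fix $m\ge2$ so large that every $\varphi(Q_m)$ is close to $1$.

Apply Lemma 2.2 with $\eta=\delta/m$ successively for $k=1,\dots,m-1$, each time to the vectors produced by the previous steps. We obtain $\beta_k$ and $W_k$, and $W_k$ commutes with $q_i$ for $i\ne k,m$. Put $\beta=\beta_1\cdots\beta_{m-1}$ and $W=W_{m-1}\cdots W_1$. On $\mathcal D(I)$ we have $\beta=\operatorname{Ad}W^*$ and $\beta^{-1}=\operatorname{Ad}W$. The choices can be made so that $(1-Q)WQ_m$ and $(W-1)Q$ are as small as we like on any prescribed finite set of vectors.

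On $\mathcal D(J)$ our states are norm limits of finite sums of vector functionals. So we can arrange that $\varphi(W^*QW)$ is close to $1$. Since $QbQ=Q\mathcal E(b)Q$ for $b\in\mathcal D(J)$, this gives the first inequality. The state $\varphi\mathcal E$ is supported under $Q$, so we can also arrange that $W$ and $W^*$ nearly fix the vectors representing it. This gives the second. ∎

*Proof of Theorem 2.1.* Fix $0<\varepsilon<1$, and put $\delta_j=2^{-j}\varepsilon$ and $I_j=(-j,j)$. Let $(\varphi_i)$ be norm dense in the states given by density operators on the Hilbert space of $\mathcal D$. Define $\Theta_0=\mathrm{id}$ and $\Theta_j=\Theta_{j-1}\beta_j$. Here $\beta_j$ is given by Lemma 2.7 for $I_j$, $\delta_j$, and the states $\varphi_i$ and $\varphi_i\Theta_{j-1}$ with $i\le j$. Each $\Theta_j$ is an $\varepsilon$-automorphism, and for $i\le j$,
$$\|\varphi_i\Theta_j-\varphi_i\Theta_j\mathcal E\|_{I_j}<\delta_j .\tag{2.8}$$
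Combining this with the second inequality of Lemma 2.7 at step $j+1$, we get
$$\|\varphi_i\Theta_{j+1}-\varphi_i\Theta_j\|_{I_{j-1}}<3\delta_j,\qquad\|\varphi_i\mathcal E\Theta_{j+1}^{-1}-\varphi_i\mathcal E\Theta_j^{-1}\|_{I_j}<\delta_j .$$

Hence, for every locally normal $\varphi$, both $\varphi\Theta_j$ and $\varphi\mathcal E\Theta_j^{-1}$ converge in norm on every local algebra. The limits define locally normal unital completely positive maps
$$\Theta=\lim_j\Theta_j:\mathcal D\to\mathcal D,\qquad\Theta'=\lim_j\mathcal E\Theta_j^{-1}:\mathcal D\to\mathcal A .$$
They commute with translations and enlarge intervals by at most $\varepsilon$. Because the functionals converge in norm, we may pass to the limit in compositions. Using (2.8), we find
$$\Theta\Theta'=\lim_j\Theta_j\mathcal E\Theta_j^{-1}=\mathrm{id},\qquad\Theta'\Theta=\lim_j\mathcal E\Theta_j^{-1}\Theta_j=\mathcal E .$$
Thus $\Theta|_{\mathcal A}$ and $\Theta'$ are mutually inverse. For $a\in\mathcal A$, the Schwarz inequality gives
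$$a^*a=\Theta'\Theta(a^*a)\ge\Theta'(\Theta(a)^*\Theta(a))\ge a^*a .$$
Since $\Theta'$ is injective, $\Theta(a^*a)=\Theta(a)^*\Theta(a)$. So $\Theta|_{\mathcal A}$ is multiplicative, and it is an $\varepsilon$-isomorphism onto $\mathcal D$. ∎

## 3. Random cuts

In the presence of a Fock factor, any two proper split pairs become equivalent. We use the Fock factor to choose points at which to cut the line, and then identify the type I factors between consecutive cuts.

**Theorem 3.1.** *If $\mathcal A$ and $\tilde{\mathcal A}$ come from proper split pairs, then $\mathcal A\otimes\mathcal C\sim\tilde{\mathcal A}\otimes\mathcal C$.*

*Proof.* For each integer $k\ge1$, fix a type I factor $N^k$ with $M_{1/k}\subseteq N^k\subseteq M_{-1/k}$, and an isomorphism $\rho^k:\mathcal B(\ell^2)\to N^k$. A *cut* is a pair $c=(x,k)$ with $x\in\mathbb R$. Put $N_c=\sigma_x(N^k)$ and $\rho_c=\sigma_x\rho^k$. Write $c\prec c'$ if $x+1/k<x'-1/k'$. In that case set
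$$D(c,c')=N_c\cap N_{c'}',\qquad K(c,c')=\{T\in\mathcal B(\ell^2):\rho_c^{-1}\rho_{c'}(a)\,T=Ta\ \text{ for all }a\}.$$

The intertwining space $K(c,c')$ is a Hilbert space, with $T_2^*T_1=\langle T_1,T_2\rangle1$. The action $d\cdot T=\rho_c^{-1}(d)T$ identifies $D(c,c')$ with $\mathcal B(K(c,c'))$. Exactly as for product systems [2], operator multiplication gives associative unitaries
$$K(c,c')\otimes K(c',c'')\to K(c,c''),$$
and these implement $D(c,c'')=D(c,c')\mathbin{\bar\otimes}D(c',c'')$. Each $K(c,c')$ is infinite dimensional, because $D(c,c')$ contains a local algebra. It depends only on $(x'-x,k,k')$. The Gram–Schmidt process provides orthonormal bases that are Borel in $x'-x$.

Do the same for $\tilde{\mathcal A}$. Matching the bases gives unitaries $V(c,c'):K(c,c')\to\tilde K(c,c')$ that depend only on $(x'-x,k,k')$.

Now fix $\delta>0$. Realize $\mathcal C$ by a Poisson process $\Pi$ on $\mathbb R\times(0,\infty)$ with Lebesgue intensity. Call $x$ a *marker* if some point $(x,h)\in\Pi$ is the lowest point of $\Pi$ above $[x-\delta,x]$, or the lowest above $[x,x+\delta]$. Almost surely the following two statements hold.

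- Every closed interval of length $2\delta$ contains a marker, namely the position of the lowest point above it.
- The markers are locally finite. Indeed, the height of a marker is at most the lowest height above some nearby interval of the grid $(\delta/2)\mathbb Z$, so the heights are locally bounded.

To each marker $x$ attach the cut $(x,k)$, where $k$ is the least integer such that $3/k$ is smaller than the distance from $x$ to the nearest other marker. These *cuts of $\Pi$* are totally ordered by $\prec$, and they satisfy $1/k<\delta$. Whether $(x,k)$ is a cut of $\Pi$ depends only on the part of $\Pi$ above $[x-3\delta,x+3\delta]$. For two cuts $c\prec c'$ of $\Pi$, let
$$V_\Pi(c,c'):K(c,c')\to\tilde K(c,c')$$
be the tensor product of the unitaries $V$ over the consecutive cuts from $c$ to $c'$.

Let $I$ be a bounded interval, and write $\Pi=(\Pi_I,\Pi_{\rm out})$ for the parts above $I$ and above its complement. Choose cuts $c,c'$ of $\Pi$ more than $3\delta$ to the left and to the right of $I$. All such cuts are determined by $\Pi_{\rm out}$, and $\mathcal A(I)\subseteq D(c,c')$. For fixed $\Pi_{\rm out}$, the function $\Pi_I\mapsto V_\Pi(c,c')$ defines a unitary
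$$\mathbf V:K(c,c')\otimes L^2(\Pi_I)\to\tilde K(c,c')\otimes L^2(\Pi_I).$$
For $b\in\mathcal A(I)\mathbin{\bar\otimes}\mathcal C(I)$, put
$$\Theta(b)(\Pi_{\rm out})=\mathbf Vb\mathbf V^*\in\tilde D(c,c')\mathbin{\bar\otimes}\mathcal C(I).\tag{3.2}$$

Moving $c$ or $c'$ outward tensors $\mathbf V$ with unitaries that do not depend on $\Pi_I$, acting on factors where $b$ is trivial. So (3.2) does not depend on the choice of $c,c'$. The innermost choices are within $5\delta$ of $I$. Hence (3.2) is a measurable function of the part of $\Pi_{\rm out}$ above $I^{8\delta}$, with values in $\tilde{\mathcal A}(I^{6\delta})\mathbin{\bar\otimes}\mathcal C(I)$. Regarding this function as a decomposable operator, we obtain a normal $*$-homomorphism
$$\Theta:\mathcal A(I)\mathbin{\bar\otimes}\mathcal C(I)\to\tilde{\mathcal A}(I^{8\delta})\mathbin{\bar\otimes}\mathcal C(I^{8\delta}).$$

These homomorphisms are consistent. If $I\subseteq J$, compute both with cuts chosen for $J$. An operator $b$ localized in $I$ acts trivially on $L^2(\Pi_{J\setminus I})$, so the conjugation (3.2) for $J$ decomposes over $\Pi_{J\setminus I}$ into the conjugations (3.2) for $I$.

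Every step commutes with translations. The same construction with $V^*$ in place of $V$ gives the inverse of $\Theta$, as one sees by computing both maps on a sufficiently large interval. Thus $\Theta$ is an $8\delta$-isomorphism. ∎

## 4. Invariant type I factors

We now pass from local algebras back to semigroups.

**Proposition 4.1.** *Suppose a half-sided pair is split and $\Theta:\mathcal C_n\to\mathcal A$ is a $\delta$-isomorphism. Then there is a type I factor $N$ with $M_\delta\subseteq N\subseteq M_{-\delta}$ and $\sigma_t(N)\subseteq N$ for $t\ge0$, on which $\sigma$ is conjugate to a cocycle perturbation of the CCR flow of index $n$.*

*Proof.* The algebras $G(s,t)=\Theta(\mathcal C_n(s,t))$ are type I factors, and $G(r,t)=G(r,s)\mathbin{\bar\otimes}G(s,t)$. Define
$$N=M_\delta\vee\bigvee_{t>0}G(0,t),\qquad N^-=M_{-\delta}'\vee\bigvee_{t>0}G(-t,0).$$
These two algebras commute. Also $M_\delta\subseteq N\subseteq M_{-\delta}$, and $\sigma_t(N)\subseteq N$ for $t\ge0$.

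Let $T\ge\delta$. By (1.4), we can write $H=H_L\otimes H_0\otimes H_R$ with
$$\mathcal B(H_L)\subseteq M_{-T}',\qquad\mathcal B(H_R)\subseteq M_T,\qquad\mathcal B(H_0)\subseteq G(-T',T')$$
for some $T'>T$. Since $N$ contains $\mathcal B(H_R)$ and commutes with $\mathcal B(H_L)$, it has the form $1\otimes N_0\otimes\mathcal B(H_R)$. Likewise $N^-=\mathcal B(H_L)\otimes N_0^-\otimes1$.

The algebra $N\vee N^-$ contains all three tensor factors, so $N_0\vee N_0^-=\mathcal B(H_0)$. The algebra $N_0$ lies in $G(-T',T')$ and commutes with $G(-T',0)$, so $N_0\subseteq G(0,T')$. Similarly $N_0^-\subseteq G(-T',0)$. Therefore $N_0^-\mathbin{\bar\otimes}N_0\cong\mathcal B(H_0)$. This forces $N_0$, and hence $N$, to be a type I factor.

Taking $T\ge t+\delta$, we also see that
$$N\subseteq G(0,T')\vee M_{t+\delta}\subseteq G(0,t)\vee\sigma_t(N)\subseteq N.$$
The type I factors $G(0,t)$ and $\sigma_t(N)$ commute. Consequently $N\cap\sigma_t(N)'=G(0,t)$.

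Let $(E_t)$ and $(F_t)$ be the product systems of intertwining operators of $\sigma|_N$ and of the CCR flow. Left multiplication identifies $G(0,t)$ with $\mathcal B(E_t)$ and $\mathcal C_n(0,t)$ with $\mathcal B(F_t)$. Choose Borel sections of unit vectors $f_t\in F_t$ and $e_t\in E_t$ with $e_te_t^*=\Theta(f_tf_t^*)$. Then $V_t(x)=\Theta(xf_t^*)e_t$ defines a Borel family of unitaries $F_t\to E_t$ with $V_t(x)V_t(x')^*=\Theta(xx'^*)$. For $x,x'\in F_s$ and $y,y'\in F_t$, covariance of $\Theta$ gives
$$V_s(x)V_t(y)\big(V_s(x')V_t(y')\big)^*=\sigma_s\big(\Theta(yy'^*)\big)\,\Theta(xx'^*)=\Theta\big(xy(x'y')^*\big).$$
Hence $V_s(x)V_t(y)=c(s,t)V_{s+t}(xy)$ for a Borel multiplier $c$ on $(0,\infty)$.

Every such multiplier is trivial, and $E_0$-semigroups of type $\mathrm I_\infty$ factors with isomorphic product systems are cocycle conjugate; both theorems are in [2]. The result follows. ∎

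*Proof of Theorem B.* Assume (1). Theorems 2.1 and 3.1, together with Proposition 1.7, give
$$\mathcal A\sim\mathcal A\otimes\mathcal C\sim\mathcal C_n\otimes\mathcal C\sim\mathcal C_n ,$$
which is (2). To deduce (3) from (2), apply Proposition 4.1 with $\delta=\varepsilon/2$ and translate $N$ by $\delta$.

Assume (3). The pair is then split. Given $\ell$, let $\varepsilon<\ell/4$ and choose $N$ as in (3). An isomorphism of product systems induces a covariant identification of $\mathcal C_n(s,t)$ with $\sigma_s(N)\cap\sigma_t(N)'\subseteq\mathcal A(s,t+\varepsilon)$. We have already shown that $\mathcal C\sim\mathcal C_n$. So there is a covariant, locally normal, unital embedding $\Theta:\mathcal C\to\mathcal A$ that enlarges intervals by at most $2\varepsilon$.

On the Fock space over $L^2(2\varepsilon,\ell-2\varepsilon)$, choose an isometry with range orthogonal to $\Omega_0$ that sends $\Omega_0$ to the normalized constant one-particle vector. Let $w_k$ be its copy acting on species $k$. In any locally normal state of $\mathcal C$, the probability that species $k$ is absent from a given bounded interval tends to $1$ as $k\to\infty$. Therefore $\Theta(w_k)^*\to0$ strongly, and for every normal state $\omega$,
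$$\omega\circ\Theta\big(w_k^*\sigma_t(w_k)\big)\to\max\{0,\,1-|t|/(\ell-4\varepsilon)\}$$
uniformly for $|t|\le\ell$. A diagonal sequence with $\varepsilon\to0$ satisfies Definition 1.6. This proves (1).

The last assertion of the theorem follows from Proposition 1.7. ∎

## 5. Applications to quantum fields

Fix a vacuum theory with the split property for wedges, and let $\omega=\omega_\Omega$. To apply Theorem B we need the following result.

**Theorem 5.1.** *The algebra $M$ and the space translations form a half-sided pair with wave packets.*

We first produce strictly localized excitations of very large mass, by combining two states boosted in opposite directions. We then measure the energy-momentum of such an excitation and pass to its rest frame. For a typical outcome, the measurement does not disturb the vacuum at a distance.

Use light cone coordinates $x=(x_+,x_-)$, in which the closed right wedge is $\{x_\pm\ge0\}$ and space translation by $t$ is $(t,t)$. Then $U(x)=e^{iP\cdot x}$, where $P\cdot x=P_+x_+-P_-x_-$ and $P_\pm\ge0$. Write $\sigma_x=\operatorname{Ad}U(x)$, $M_x=\sigma_x(M)$ and $|x|=\max|x_\pm|$.

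Let $\Delta,J$ be the modular data of $(M,\Omega)$, and put $B_\theta=\Delta^{-i\theta/2\pi}$. Borchers' theorem [5] states that
$$B_\theta U(x_+,x_-)B_\theta^*=U(e^\theta x_+,e^{-\theta}x_-),\qquad JU(x)J=U(-x).\tag{5.2}$$
In particular, $\operatorname{Ad}B_\theta$ maps $\mathcal A(-r,r)$ into $\mathcal A(-e^{|\theta|}r,e^{|\theta|}r)$. Also, $\sigma_x$ maps it into $\mathcal A(-r-|x|,r+|x|)$.

**Lemma 5.3.** *$M$ is a factor, and $\bigcap_tM_{(t,0)}=\bigcap_tM_{(0,t)}=\mathbb C1$. For every unit vector $\psi$ and every $r>0$, the states $\omega_{B_\theta\psi}$ converge to $\omega$ in norm on $M_r$, and on $M_{-r}'$, as $\theta\to\pm\infty$.*

*Proof.* Apart from the origin, the spectrum of $P$ lies in the union of two open half-axes and the open quadrant. Each of these three sets is boost invariant, and its compact subsets are moved off themselves by all large boosts. Hence $B_\theta$ tends weakly to the projection onto $\mathbb C\Omega$ as $|\theta|\to\infty$. The modular group fixes the center of $M$, so $M$ is a factor.

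Let $a\in\bigcap_tM_{(t,0)}$ satisfy $\omega(a)=0$. Put $y=\sigma_{(0,1)}(a)$ and $y_\theta=B_\theta yB_\theta^*$. For $\theta\le0$ we have $y_\theta\in M_1$ and $Jy_\theta J\in M'$. Both tend weakly to $0$ as $\theta\to-\infty$. By the split property they lie in complementary tensor factors, so their product also tends weakly to $0$. But
$$\omega(y_\theta Jy_\theta J)=\|\Delta^{1/4}y\Omega\|^2$$
does not depend on $\theta$. Thus $y=0$. The other light ray is treated in the same way.

Finally, $B_\theta^*M_rB_\theta$ is contained in both $M_{(e^{-\theta}r,0)}$ and $M_{(0,e^\theta r)}$. So convergence on $M_r$ follows from (1.2). Applying $J$ gives convergence on $M'_{-r}$. ∎

In particular the pair is proper, and $\bigcap_tM_t=\mathbb C1$. Moreover $P_\pm\ne0$, so by (5.2) the spectra of both $P_+$ and $P_-$ contain $1$.

**Lemma 5.4.** *For every $r>0$ there are arbitrarily large $\Lambda$ and isometries $a\in\mathcal A(-r,r)$ such that the spectral measure $\nu$ of $P$ in the vector $a\Omega$ satisfies*
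$$\nu\big([\Lambda/2,3\Lambda/2]^2\big)\ge1/2 .$$

*Proof.* Let $\varepsilon=1/50$ and $s=r/9$. Choose unit vectors $\psi_\pm$ with $\|(P_\pm-1)\psi_\pm\|\le\varepsilon$, and put $\psi_\pm^\Lambda=B_{\mp\log\Lambda}\psi_\pm$. By (5.2), as $\Lambda\to\infty$,
$$\|U(x/\Lambda)\psi_\pm^\Lambda-e^{\pm ix_\pm}\psi_\pm^\Lambda\|\le\varepsilon+o(1).$$
This estimate, and those below, are uniform for $|x|\le1$.

Apply (1.4) to the points $-2s<-s<s<2s$. By Lemma 5.3, the reduced density operators of $\psi_\pm^\Lambda$ on $H_L$ and on $H_R$ converge in trace norm. Hence, along any sequence $\Lambda\to\infty$, those on $H_L\otimes H_R$ are uniformly almost supported by finite rank projections, and so form a relatively compact set. Choose $\Lambda_j\to\infty$ along which they converge for both signs.

Put $\xi_\pm=\psi_\pm^{\Lambda_{j_0}}$ for a large fixed $j_0$. For $j\ge j_0$, Lemma 1.5(a) gives unitaries $u_j^\pm\in\mathcal A(-2s,2s)$ with $\|u_j^\pm\xi_\pm-\psi_\pm^{\Lambda_j}\|\le\varepsilon$. Since $U(x/\Lambda_j)\xi_\pm\to\xi_\pm$, it follows that
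$$\big\|\big(\sigma_{x/\Lambda_j}(u_j^\pm)-e^{\pm ix_\pm}u_j^\pm\big)\xi_\pm\big\|\le3\varepsilon+o(1).$$
For large $j$, the operator in parentheses belongs to $\mathcal A(-3s,3s)$.

There are isometries $v_\pm\in\mathcal A(-4s,4s)$ such that $v_\pm\Omega$ and $\xi_\pm$ induce the same state on $\mathcal A(-3s,3s)$. To see this, use (1.4) twice to find infinite dimensional $K_1,K_2$ with
$$\mathcal A(-3s,3s)\subseteq\mathcal B(K_1)\subseteq\mathcal B(K_1\otimes K_2)\subseteq\mathcal A(-4s,4s).$$
Let $\hat\xi_\pm\in K_1\otimes K_1$ purify the state induced by $\xi_\pm$ on $\mathcal B(K_1)$. Identify $K_1\otimes(K_1\otimes K_2)$ with $K_2$, and set $v_\pm\eta=\hat\xi_\pm\otimes\eta$.

We may therefore replace $\xi_\pm$ by $v_\pm\Omega$ in the last estimate. Since $v_\pm$ is fixed, the isometries $a_\pm=\sigma_{\pm5s}(u_j^\pm v_\pm)$ satisfy
$$\big\|\big(\sigma_{x/\Lambda_j}(a_\pm)-e^{\pm ix_\pm}a_\pm\big)\Omega\big\|\le3\varepsilon+o(1).$$
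They are localized in $(s,9s)$ and $(-9s,-s)$, so $a_-$ commutes with small translates of $a_+$. For large $j$, the isometry $a=a_+a_-$ and the number $\Lambda=\Lambda_j$ thus satisfy
$$\|U(x/\Lambda)a\Omega-e^{i(x_+-x_-)}a\Omega\|\le7\varepsilon .$$
Square this and average over $|x|\le1$. With $\operatorname{sinc}u=(\sin u)/u$, we get
$$\int\Big(2-2\operatorname{sinc}(p_+/\Lambda-1)\operatorname{sinc}(p_-/\Lambda-1)\Big)\,d\nu(p)\le49\varepsilon^2<0.02 .$$
The integrand is nonnegative, and outside $[\Lambda/2,3\Lambda/2]^2$ it exceeds $0.08$. ∎

**Lemma 5.5.** *Let $0<4d<\ell$, and let $D$ be a type I factor with $\mathcal A(d,\ell-d)\subseteq D\subseteq\mathcal A(0,\ell)$. Let $g\ge0$ be smooth and supported in $(2d,\ell-2d)$, with $\|g\|_2=1$, and put $g_\tau=g(\cdot-\tau)$. There are unit vectors $\zeta_j$, tending weakly to $0$, such that*
$$\|(\omega_{\zeta_j}-\omega)|_{D'}\|\to0,\qquad\sup_\tau|\langle U_\tau\zeta_j,\zeta_j\rangle-\langle g_\tau,g\rangle|\to0 .$$

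*Proof.* Fix a smooth $h\ge0$ supported in $\{|x|\le1\}$ with $\int h=1$. Put $\hat h(p)=\int h(x)e^{ip\cdot x}dx$ and $\hat g(u)=\int g(t)e^{iut}dt$. Positive constants $c,C$ below depend only on $g$ and $h$.

Let $r<\min(1,d/200)$, and take $a,\Lambda,\nu$ from Lemma 5.4 with $\Lambda\ge1/r$. For $k=(me^\theta,me^{-\theta})$ in the square $Q=[\Lambda/4,2\Lambda]^2$, define
$$a_k=\int h(x)e^{-irk\cdot x}\sigma_{rx}(a)\,dx,\qquad v_k=B_\theta a_kB_\theta^*,\qquad b_k=\int g(t)\sigma_t(v_k)\,dt .$$
On $Q$ we have $e^{|\theta|}<3$. So $v_k$ is a contraction in $\mathcal A(-6r,6r)$, and $b_k\in D$. Moreover,
$$a_k\Omega=\hat h(r(P-k))a\Omega,\qquad a_k^*\Omega=\hat h(r(P+k))a^*\Omega .$$

*Step 1: a lower bound.* By (5.2),
$$\|b_k\Omega\|^2=\int|\hat g(e^{-\theta}p_+-e^\theta p_-)|^2\,|\hat h(r(p-k))|^2\,d\nu(p).$$
Fix $p=(\mu e^\vartheta,\mu e^{-\vartheta})\in[\Lambda/2,3\Lambda/2]^2$. The argument of $\hat g$ is $2\mu\sinh(\vartheta-\theta)$. Consider the set of $k$ with $|m-\mu|\le c_0/r$ and $|\theta-\vartheta|\le c_0/\Lambda$. For a small constant $c_0$, this set lies in $Q$. The integrand is bounded below on it, because $\hat g(0)$ and $\hat h(0)$ are positive. Since $dk=2m\,dm\,d\theta$, its area is at least $4c_0^2/r$. By Fubini's theorem,
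$$\int_Q\|b_k\Omega\|^2\,dk\ge c/r .\tag{5.6}$$

*Step 2: an upper bound for the errors.* For an operator $z$, put
$$\operatorname{cor}(z)=\sup\{|\omega(zy)-\omega(z)\omega(y)|:y\in\mathcal A(-d,d)',\ \|y\|\le1\},$$
and define
$$R(k)=\|v_k^*\Omega\|+r^2\|v_k\Omega\|^2+\int_{-12r}^{12r}\operatorname{cor}\big(v_k^*\sigma_t(v_k)\big)\,dt .$$
We claim that there is a function $\delta(r)$, tending to $0$ with $r$, such that for each $r$ and sufficiently large $\Lambda$,
$$\int_QR(k)\,dk\le C\big(1+\delta(r)/r\big).\tag{5.7}$$

By positivity of the energy, the first term of $R(k)$ is at most $\sup_{|p|\ge r\Lambda/4}|\hat h(p)|$. Since $\hat h$ decreases rapidly, its integral over $Q$ is at most $1$ for large $\Lambda$. The integral of the second term is at most $\|\hat h\|_2^2$.

For the third term, fix a type I factor $D_0$ between $\mathcal A(-d/4,d/4)$ and $\mathcal A(-d/3,d/3)$. Consider the normal functional
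$$\Phi=\omega-\omega|_{D_0}\otimes\omega|_{D_0'}$$
on $\mathcal B(H)$. Let $\delta(r)$ be its norm on $X_r=\mathcal A(-38r,38r)\mathbin{\bar\otimes}D_0'$. By (1.3), the algebras $X_r$ decrease to $D_0'$, where $\Phi$ vanishes. So $\delta(r)\to0$ by (1.2). By polar decomposition, $\Phi|_{X_r}=\langle\pi(\cdot)\eta,\eta'\rangle$ for a normal representation $\pi$ of $X_r$ and vectors with $\|\eta\|\,\|\eta'\|=\delta(r)$. Set
$$G_\eta(k)=\sup_{|x|\le36}\|\pi(\sigma_{rx}(a_k))\eta\| .$$

Conjugation by $B_\theta^*$ preserves $\omega$ and maps $\mathcal A(-d,d)'$ into $D_0'$. For $|t|\le12r$, it maps $v_k^*\sigma_t(v_k)$ to $a_k^*\sigma_{rx}(a_k)$ for some $|x|\le36$. Therefore
$$\operatorname{cor}\big(v_k^*\sigma_t(v_k)\big)\le G_\eta(k)\,G_{\eta'}(k).$$

Let $F(x')=\pi(\sigma_{rx'}(a))\eta$ for $|x'|\le37$, and $F(x')=0$ otherwise. Up to a phase, $\pi(\sigma_{rx}(a_k))\eta$ is the Fourier transform of $h(\cdot-x)F$ at the point $-rk$. Translating $h$ does not change $|\hat h|$. Hence
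$$G_\eta(k)\le C\,\big(|\hat h|*\|\hat F(\cdot)\|\big)(-rk).$$
Young's inequality and Plancherel's theorem now give $\int G_\eta^2\,dk\le Cr^{-2}\|\eta\|^2$, and likewise for $\eta'$. By the Schwarz inequality, the third term contributes at most $C\delta(r)/r$. This proves (5.7).

*Step 3: choice of $k$.* Let $\varepsilon>0$, and take $r$ small and then $\Lambda$ large. By (5.6) and (5.7), there is $k\in Q$ with
$$R(k)<\varepsilon\|b_k\Omega\|^2 .$$
Drop the subscript $k$. Suppose either that $y=1$ and $\tau$ is arbitrary, or that $y$ is a contraction in $D'$ and $\tau=0$. Then
$$\langle yU_\tau b\Omega,b\Omega\rangle=\iint g(s)\,g_\tau(s+t)\,\omega\big(\sigma_s(v^*\sigma_t(v))\,y\big)\,ds\,dt .$$

When $|t|>12r$, the operator $\sigma_s(v^*)$ can be moved to the far right, so the expectation is at most $\|v^*\Omega\|$ in modulus. When $|t|\le12r$, we have $\sigma_{-s}(y)\in\mathcal A(-d,d)'$, so the expectation is within $\operatorname{cor}(v^*\sigma_t(v))$ of $\omega(v^*\sigma_t(v))\,\omega(y)$. After this substitution, replacing $g_\tau(s+t)$ by $g_\tau(s)$ costs at most $Cr^2\|v\Omega\|^2$. With $q=\int_{-12r}^{12r}\omega(v^*\sigma_t(v))\,dt$, we obtain
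$$\big|\langle yU_\tau b\Omega,b\Omega\rangle-q\,\omega(y)\langle g_\tau,g\rangle\big|\le CR\le C\varepsilon\|b\Omega\|^2 .\tag{5.8}$$

Taking $y=1$ and $\tau=0$ shows that $q/\|b\Omega\|^2$ is within $C\varepsilon$ of $1$. Thus $\zeta=b\Omega/\|b\Omega\|$ satisfies the two required estimates up to $C\varepsilon$.

Finally, $\|b^*\Omega\|^2\le C\|v^*\Omega\|\le C\varepsilon\|b\Omega\|^2$. For $y\in M'$ this gives
$$|\langle\zeta,y\Omega\rangle|=\frac{|\langle y^*\Omega,b^*\Omega\rangle|}{\|b\Omega\|}\le C\varepsilon^{1/2}\|y\| .$$
Since $M'\Omega$ is dense, the vectors $\zeta$ tend weakly to $0$ as $\varepsilon\to0$. ∎

*Proof of Theorem 5.1.* Fix $\ell$, and take $g,D,\zeta_j$ as in Lemma 5.5. By Lemma 1.5(a), there are unitaries $u_j\in D$ with $u_j\Omega-\zeta_j\to0$. For $y\in M'$, the vectors $u_jy\Omega=yu_j\Omega$ tend weakly to $0$. So $u_j\to0$ weakly.

Lemma 1.5(b) now gives isometries $w_j\in\mathcal A(0,\ell)$ such that $w_j^*\to0$ strongly and
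$$\omega\big(w_j^*\sigma_t(w_j)\big)=\langle U_tw_j\Omega,w_j\Omega\rangle\to\langle g_t,g\rangle$$
uniformly in $t$. Let $g$ tend to $\ell^{-1/2}1_{(0,\ell)}$ in $L^2$, with $d\to0$, and take a diagonal sequence. ∎

*Proof of Theorem A.* By Theorem 5.1, condition (1) of Theorem B holds. Conditions (2) and (3) provide $\Theta$ and $N$. Since $N\subseteq M$, the vacuum is a faithful invariant normal state on $N$. Also $\bigcap_t\sigma_t(N)\subseteq\bigcap_tM_t=\mathbb C1$, so the restricted semigroup is pure. By [1, Proposition 1.9], the vacuum is absorbing. ∎

**Corollary 5.9.** *For every vacuum theory with the split property for wedges and every $\varepsilon>0$, there is a regular representation $f\mapsto\mathsf W(f)$ on $H$ of the Weyl relations over the compactly supported functions in $L^2(\mathbb R)$ such that $\sigma_t(\mathsf W(f))=\mathsf W(f(\cdot-t))$ and*
$$\mathcal A(I)\subseteq\{\mathsf W(f):f\in L^2(I^\varepsilon)\}''\subseteq\mathcal A(I^{2\varepsilon})$$
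*for every bounded interval $I$. Any two such theories satisfy $\mathcal A\sim\tilde{\mathcal A}$. In particular, the actions of the space translations on their quasi-local $C^*$-algebras are conjugate.*

*Proof.* Take $n=1$ in Theorem A, and apply $\Theta$ to the Weyl operators of Fock space. The remaining assertions follow from $\mathcal A\sim\mathcal C_1\sim\tilde{\mathcal A}$. ∎
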